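\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}\def\m{\mathfrak m}\def\O{\mathcal O}
\def\SO{\mathrm{SO}}\def\Sp{\mathrm{Sp}}\def\T{\mathrm T}\def\A{\mathbf A}
\newtheorem{main}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\title[Hecke operators of $\mathrm E_7$ modulo $64$ and $9$]{Hecke operators of the lattice $\mathrm E_7$ modulo $64$ and $9$, and optimal congruences of Harder type.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Mégarbané deduced thirteen congruences of Harder type from the even lattices of dimension $23$ and $25$, and left the optimal modulus open for four of them. We improve all four and obtain the optimal modulus for three. This follows from two results valid in every weight, which describe the Hecke eigenvalues of level one automorphic forms for $\SO_7$ at the places $2$ and $3$.
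\end{abstract}
\maketitle

\section{Introduction.}

Fix $r\in\{1,2,3\}$ and odd integers $w_1>\dots>w_r>0$. Let $\pi$ be a self-dual cuspidal automorphic representation of $\mathrm{PGL}_{2r}$ over $\Q$, unramified at all primes, with weights $\pm w_i/2$. For a prime power $q=p^k$ we put
$$D_\pi(q)=q^{w_1/2}\,\mathrm{Trace}\big(c_p(\pi)^k\big).$$
When the weights determine $\pi$, we write $\pi=\Delta_{w_1,\dots,w_r}$ and $D_\pi=D_{w_1,\dots,w_r}$. The cases $r=1$ and $r=2$ correspond to elliptic modular forms and to Siegel forms of genus $2$.

Chenevier and Lannes \cite{CL} proved Harder's congruence $D_{21,5}(p)\equiv D_{21}(p)+p^8+p^{13}\bmod 41$ by means of the Niemeier lattices. Mégarbané \cite[\S4.3]{Meg2} obtained thirteen such congruences from the eigenvectors of $\T_2$ in dimension $23$ and $25$. He showed that nine of his moduli are optimal. The other four are those of his congruences $(vi)$, $(vii)$, $(xi)$ and $(xiii)$, namely $10920$, $8972$, $2976$ and $16224$. Harder's conjecture has since been studied in higher weights (see \cite{KT}), but I know of no improvement of these moduli. In paragraph \ref{appl} we prove the following.

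\begin{main}\label{A} For every prime $p$:
\begin{enumerate}
\item[$(vi)$] $D_{21,13}(p)\equiv D_{21}(p)+p^4+p^{17}\bmod 131040$;
\item[$(vii)$] $D_{23,7}(p)\equiv(1+p^8)D_{15}(p)\bmod 53832$;
\item[$(xi)$] $D_{23,17,9}(p)\equiv D_{23,9}(p)+p^3D_{17}(p)\bmod 8928$;
\item[$(xiii)$] $D_{23,19,11}(p)\equiv(1+p^2)D_{21}(p)+p^6+p^{17}\bmod 32448$.
\end{enumerate}
The first three moduli are optimal. The optimal modulus in $(xiii)$ is $32448$, $64896$ or $129792$.
\end{main}

Twelve of the thirteen congruences are therefore now optimal. I expect the answer for $(xiii)$ to be $129792$, but I have not proved it.

Only the primes $2$ and $3$ are at stake, and we treat them in all weights at once. Section \ref{two} is devoted to the prime $2$.

\begin{main}\label{B} For every $\pi$ as above and every odd prime $p$, the number
$$D_\pi(p)-\sum_{i=1}^r\big(p^{(w_1+w_i)/2}+p^{(w_1-w_i)/2}\big)$$
has valuation $>5$ at each place above $2$, where $2$ has valuation $1$. In particular it is divisible by $64$ when it is rational.
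\end{main}

One cannot replace $64$ by $128$, since the valuation is $6$ for $D_{23,7}(3)=-6120$. For $r=1$, congruences valid in all weights go back to Hatada \cite{Hat}, and no novelty is claimed in that case.

Section \ref{three} is devoted to the prime $3$. We show there that, for a rational eigenform for $\SO_7$ of any weight, the Satake parameter at $2$ determines the eigenvalue of $\T_p$ modulo $9$ for every $p\neq3$ (Theorem \ref{C}).

Both proofs study the $p$-neighbours of the single lattice $\mathrm E_7$, in the setting of Gross's algebraic modular forms \cite{Gr}. Representing a neighbour by an isometry congruent to $1$ modulo $2$ imitates the classical normalization of quaternions used in \cite{LPS}. We rely on the classification of Chenevier and Renard, and Theorem \ref{A} also uses the few known numerical values of paragraph \ref{appl}.

\section{Preliminary results and notation.}

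\subsection{Automorphic forms for $\SO_7$.}
Let $L=\mathrm E_7$, $V=L\otimes\Q$, $\mathrm q(x)=x\cdot x/2$ and $\Gamma=\SO(L)$. The Weyl group $\Gamma\times\{\pm1\}$ acts on representations of $\SO(V)$ through $\Gamma$. Let $V_\lambda$ be the representation of highest weight $\lambda=(\lambda_1,\lambda_2,\lambda_3)$, and put
$$n_i=\lambda_i+3-i,\qquad w_i=2n_i+1.$$
As $L$ is alone in its genus, the space of automorphic forms of weight $\lambda$ is $V_\lambda^\Gamma$. We have $\T_pv=\sum_Ng_Nv$, where $N$ runs over the $p$-neighbours of $L$ and $g_N\in\SO(V)$ sends $L$ to $N$. The operator $\T_{2,2}$ is defined in the same way by the $(\Z/2)^2$-neighbours.

For an eigenform $\Pi$ and $q=p^k$, put $t_\Pi(q)=q^{5/2}\mathrm{Trace}(c_p(\Pi)^k)$. The eigenvalue of $\T_p$ is $t_\Pi(p)$, and that of $\T_{2,2}$ is $\frac14(t_\Pi(2)^2-t_\Pi(4))-21$ \cite[ch. VI, \S2]{CL}. With $e_q(n)=q^{3+n}+q^{2-n}$, we define the \emph{defects}
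$$\delta_\Pi(q)=t_\Pi(q)-\sum_{i=1}^3e_q(n_i),\qquad
\delta_\pi(q)=q^{(5-w_1)/2}D_\pi(q)-\sum_{i=1}^re_q(n_i).$$

\subsection{The standard parameters.}\label{CR}
We use the following results of \cite[ch. 5 and tables]{CR}, which are unconditional by \cite{Tai} and \cite{AMR}. The letters $f,f'$ denote representations with $r=1$.
\begin{enumerate}
\item[(a)] The following are standard parameters of eigenforms for $\SO_7$:
\begin{itemize}
\item $[6]$, $f[3]$, $\mathrm{Sym}^2f[2]$, and every $\pi$ with $r=3$;
\item $\pi\oplus f$ with $r=2$, if $f$ carries the middle weight $w_2$;
\item $\pi\oplus[2]$ with $r=2$, if $w_2>1$ and $4\mid w_1+w_2$;
\item $f\oplus[4]$ if $w_1\equiv1\bmod4$, and $f\oplus f'\oplus[2]$ if $(w_1,w_2)\equiv(1,3)\bmod4$.
\end{itemize}
\item[(b)] If $\lambda_1+\lambda_2+\lambda_3\le8$, then $V_\lambda^\Gamma$ is a line for $\lambda=0,(6,0,0),(8,0,0)$, and is zero otherwise.
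\item[(c)] The space $V_{(9,6,4)}^\Gamma$ is a line, with parameter $\Delta_{23,9}\oplus\Delta_{15}$.
\item[(d)] Every $\pi$ with $r=2$ has $w_1\ge19$.
\end{enumerate}
The defect of a parameter is the sum of the defects of its summands, a summand $[d]$ contributing $0$. If $f$ has weights $\pm w/2$, the defects of $f[3]$ and $\mathrm{Sym}^2f[2]$ are respectively
\begin{equation}\label{lifts}
(p^{-1}+1+p)\,\delta_f(p)\quad\text{and}\quad(p^2+p^3)\,p^{-w}\big(D_f(p)^2-(1+p^w)^2\big).
\end{equation}

\section{The operator $\T_p$ modulo $64$.}\label{two}

Here $p$ is an odd prime, $\O$ is the ring of integers of $\overline\Q_2$, $\m$ is its maximal ideal and $k=\O/\m$.

\subsection{Normalization of the neighbours.}
Let $\Lambda=L\otimes\Z_2$, $M=\Lambda^\sharp$ and $U=\Lambda/2M$. The space $U$ is symplectic of dimension $6$ over $\F_2$, and it is classical that $\Gamma\to\Sp(U)$ is an isomorphism.

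Choose a basis $x_{\pm1},x_{\pm2},x_{\pm3},y$ of $\Lambda$ consisting of three orthogonal hyperbolic pairs and a vector $y$ orthogonal to them. Then $\mathrm q(y)$ is a unit. With $x_0=y/(y\cdot y)$, the seven $x_i$ form a basis of $M$.

\begin{lem} Let $K=\{g\in\mathrm O(\Lambda)\mid(g-1)M\subset2\Lambda\}$. Each $p$-neighbour of $L$ is $gL$ for a unique $g\in K\cap\SO(V)$. For $g=1+2X\in K$, the bilinear form $X(x,x')=Xx\cdot x'$ is integral on $M$, and
\begin{equation}\label{rel}
X(x,x)=-2\mathrm q(Xx),\qquad X+X^t=-2X^tX,\qquad\mathrm{tr}\,X\in2\Z_2.
\end{equation}
\end{lem}
\begin{proof}
The first two identities say that $g$ is an isometry. Thus $X$, viewed in $\Lambda\otimes\Lambda$, is symmetric with zero diagonal modulo $2$. So its trace is even and $\det g\equiv1\bmod4$, whence $\det g=1$.

Suppose that an isometry $g=1+2X$ of $\Lambda$ acts trivially on $U$. For $x\in\Lambda$ we have $Xx\in M$, and $4\mathrm q(Xx)=-2Xx\cdot x$ is even, so $Xx\in\Lambda$. Applying this to $g^{-1}$ and dualizing gives $XM\subset M$. Replacing $g$ by $-g$ replaces $X$ by $-1-X$, and exactly one of these two maps kills $M/\Lambda$. Hence $\SO(\Lambda)=K\rtimes\Gamma$, which gives the first assertion.
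\end{proof}

Let $S$ be the set of these representatives, and $\mu=\sum_{g\in S}g$. The set $S$ is stable under inversion and under conjugation by $\Gamma$, and $\mu$ acts on $V_\lambda^\Gamma$ as $\T_p$.

\subsection{The moments of $S$.}
The moment $m_j=\sum_{g\in S}X^{\otimes j}$ is a $\Gamma$-invariant integral $2j$-linear form on $M$. We evaluate multilinear forms on \emph{words} in the indices $0,\pm1,\pm2,\pm3$, the index $i$ standing for $x_i$. A word is \emph{balanced} if $i$ and $-i$ occur equally often for each $i$. An $\mathrm O(V)$-invariant form vanishes on unbalanced words, being invariant under the diagonal torus.

Let $R_{2j}=\sum r^{\otimes2j}$, summed over the $63$ positive roots. These roots correspond to the nonzero $u\in\F_2^6$, with $r\cdot x_i\equiv u_i$ for $i\ne0$ and $r\cdot x_0\equiv1+\sum_{i>0}u_iu_{-i}$. Summing over $u$ gives the following rule for a word with at least one nonzero index.
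\begin{quote}
If $0$ does not occur, $R_{2j}$ is odd exactly when all six nonzero indices occur. If $0$ occurs, $R_{2j}$ is odd exactly when the set of missing nonzero indices has the form $\{i\}$ or $\{i,-i\}$.
\end{quote}
In particular $R_6$ is odd on the unbalanced word $\tau_0=(1,1,-1,2,-2,0)$. Also $R_8$ is nonzero on the isotropic vector $r_1+ir_2$, for orthogonal roots $r_1,r_2$, as all its terms are nonnegative. So $R_6$ and $R_8$ have nonzero harmonic parts. By \ref{CR}(b), the moments $m_j=m_j^0$ are $\mathrm O(V)$-invariant for $j\le2$, and
$$m_3=m_3^0+\gamma R_6,\qquad m_4=m_4^0+\alpha R_8+\sum_{s<s'}\beta_{ss'}\,b_{ss'}\otimes R_6.$$
Here $m_3^0,m_4^0$ are $\mathrm O(V)$-invariant, and $b_{ss'}$ is the scalar product in the slots $s,s'$.

The form $m_4$ is invariant under permuting its four factors and under transposing all of them. We may therefore assume that $\beta_{ss'}$ takes three values: $\beta_0$ for the two slots of one factor, $\beta_1$ for two left or two right slots, and $\beta_2$ otherwise.

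For a plane $P=\langle u,v\rangle\subset U$, put $B_P=u\otimes v+v\otimes u$. Let $\Omega=\sum B_P^{\otimes5}$, summed over the nondegenerate planes. We read a word of length $2j$ in nonzero indices as a list of $j$ edges on six vertices.

\begin{lem}\label{five} The restriction of $m_5$ to $\Lambda$ reduces modulo $2$ to $\nu\Omega$, for some $\nu\in\F_2$. The form $\Omega$ equals $1$ on Hamiltonian paths joining two opposite indices, and $0$ on all other words. It is also the sum of $B_P^{\otimes5}$ over the isotropic planes.
\end{lem}
\begin{proof}
The terms of $g$ and $g^{-1}$ agree modulo $2$, so only involutions contribute. For an involution, $-X$ is the orthogonal projector onto an even unimodular sublattice of $\Lambda$. This gives a nondegenerate subspace $P\subset U$, which determines $X$ on $U$, together with a quadratic form on $P$. The orbits of $\Sp(P)$ on such forms have sizes $6,10$ if $\dim P=4$, and $28,36$ if $\dim P=6$. These cases therefore cancel. As $\Gamma$ is transitive on nondegenerate planes, the first assertion follows.

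Take a nonempty list of at most six edges. The sum of $\prod B_P(\text{edge})$ over all planes is, modulo $2$, one sixth of the number of maps from the vertices to $\F_2^2$ sending each edge to a basis. This is even if some vertex has at most one neighbour. The remaining graphs are two triangles, giving $6$, and the hexagon, giving $11$. So the sum of $B_P^{\otimes5}$ over all planes is zero. To select the nondegenerate planes one multiplies by $\sum_{i>0}B_P(x_i,x_{-i})$, which gives the values of $\Omega$.
\end{proof}

\begin{prop}\label{mom} We have $\gamma\in2\Z_2$, $\ \alpha,\beta_0\in4\Z_2$, and $\beta_1\equiv\beta_2\equiv\gamma\bmod4$.
\end{prop}
\begin{proof}
For a $\Gamma$-invariant $6$-linear form $T$, let $\kappa(T)$ be its coefficient on $R_6$. Evaluation at $\tau_0$ shows that $\kappa(\sum_gX\otimes T_g)$ is even whenever the $T_g$ are integral on $M$. In particular $\gamma$ is even.

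Contract two slots of $m_4$ and apply $\kappa$. With $\sigma=2\alpha+2(\beta_0+3\beta_1+3\beta_2)$, the three kinds of contraction give
\begin{align*}
\sigma+5\beta_0&=\kappa\big(\textstyle\sum\mathrm{tr}(X)X^{\otimes3}\big)\equiv0\bmod4,\\
\sigma+5\beta_1&=\kappa\big(\textstyle\sum X\otimes X\otimes X^tX\big)=-\gamma,\\
\sigma+5\beta_2&=\kappa\big(\textstyle\sum X\otimes X\otimes X^2\big)\equiv\gamma\bmod4.
\end{align*}
We used \eqref{rel} and its consequence $X^2=-X^tX-2X^tX^2$. Thus $\beta_1-\beta_0\equiv\beta_2-\beta_0\equiv\gamma\bmod4$.

On $\tau_1=(1,1;1,-1;2,-2;3,-3)$, the form $R_8$ is odd, while $m_4$ and all the $b_{ss'}\otimes R_6$ are even. So $\alpha\in2\Z_2+2\beta_0\Z_2$. On $(0,0;0,3;1,-1;2,-2)$, three of the $b_{ss'}\otimes R_6$ have valuation $-1$ and the others are integral. So $\beta_0\in2\Z_2+2\alpha\Z_2$. Hence $\alpha$ and all the $\beta_i$ are even. Then $4\mid\sigma$, and so $4\mid\beta_0$.

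It remains to see that $4\mid m_4(\tau_1)$, which now implies $4\mid\alpha$. By \eqref{rel},
$$\tfrac12X(1,1)\equiv\sum_{i=1}^3X(1,i)X(1,-i)+X(1,0)\bmod2.$$
So $\frac12m_4(\tau_1)$ is congruent to three values of $m_5$ on unbalanced words, plus $m_4(1,0;1,-1;2,-2;3,-3)$. The former are even by Lemma \ref{five}. The latter is even because $\alpha$ and the $\beta_i$ are.
\end{proof}

\subsection{Two central operators for $\Sp_6(k)$.}
Let $T$ be a $2j$-linear form, symmetric in its $j$ pairs of slots. It defines an endomorphism of the $j$-th tensor power. We write $T^{[N]}$ for the sum of its actions on all sets of $j$ factors of the $N$-th tensor power. Thus $\mu=\sum_j2^jm_j^{[N]}$ on $V^{\otimes N}$.

For $(a,b,c)=(\lambda_1-\lambda_2,\lambda_2-\lambda_3,\lambda_3)$, consider the highest weight vector
$$h_\lambda=x_1^{\otimes a}\otimes(x_1\wedge x_2)^{\otimes b}\otimes(x_1\wedge x_2\wedge x_3)^{\otimes c}.$$
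Let $Z$ be the generic $3\times3$ matrix and let $M_1,M_2,M_3$ be the leading principal minors of $1+Z$. The diagonal coefficient of $(1+Z)^{\otimes N}$ at $h_\lambda$ is $M_1^aM_2^bM_3^c$. So if $T^{[N]}$ acts on $h_\lambda$ by a scalar, that scalar is
\begin{equation}\label{hc}
T\big(\text{part of degree }j\text{ of }M_1^aM_2^bM_3^c\big),
\end{equation}
where $Z_{ii'}$ stands for the pair of indices $(i',-i)$.

On the tensor powers of $U\otimes k$, put $\Theta_3=R_6^{[N]}$ and $\Theta_5=\Omega^{[N]}$. They are the coefficients of $t^3$ and $t^5$ in the actions of
$$\sum_{u\neq0}[1+t\,u\otimes u]\quad\text{and}\quad\sum_{P\text{ isotropic}}[1+tB_P].$$
These are sums of elements of $\Sp_6(k)$, so $\Theta_3$ and $\Theta_5$ act functorially on all rational $\Sp_6(k)$-modules. Both tensors are invariant under $\Sp_6(\F_2)$ and under the diagonal torus, which together generate $\Sp_6(k)$. So both operators commute with $\Sp_6(k)$.

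\begin{lem}\label{st} On a module with highest weight $\lambda$, both $\Theta_3$ and $\Theta_5$ act by $1$ if $\lambda\equiv(3,2,1)\bmod2$, and by $0$ otherwise.
\end{lem}
\begin{proof}
We apply \eqref{hc}. The form $R_6$ selects the six monomials of $\det Z$. The form $\Omega$ selects the monomials $Z_{ii}Z_{il}Z_{li}Z_{jl}Z_{lj}$ and $Z_{ii}Z_{jj}Z_{ij}Z_{jl}Z_{li}$, where $\{i,j,l\}=\{1,2,3\}$. All of them are squarefree, so we may work modulo the squares of the variables and assume $a,b,c\in\{0,1\}$. The result is $0$ if $c=0$.

For $M_3$, $M_1M_3$, $M_2M_3$, the form $R_6$ selects $6,8,12$ terms, and $\Omega$ selects $0,0,4$ terms. For
$$M_1M_2M_3\equiv(1+Z_{22}+Z_{12}Z_{21}+Z_{11}Z_{12}Z_{21})M_3,$$
they select $9$ and $3$ terms respectively.
\end{proof}

The lattice $\Lambda'=\O\Lambda+\sqrt2\,\O M$ is self-dual, and $\Lambda'/\m=(U\otimes k)\oplus k$. The group $\SO(\O\Lambda)$ acts on this quotient through the special isogeny onto $\Sp_6(k)$. A form which is integral on $M$ is integral on $\Lambda'$, and its reduction is supported on $U$.

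For a copy of $V_\lambda$ in $V^{\otimes N}$, let $\mathcal V$ be the lattice cut out by $\Lambda'^{\otimes N}$. Then $\mathcal V/\m$ is an $\Sp_6(k)$-module. Comparing the Weyl formulas of types $B_3$ and $C_3$ shows that its character is
$$\sum_{\varepsilon\in\{0,1\}^3}\chi_{\lambda-\varepsilon}.$$
Here $\chi$ denotes a Weyl character of $\Sp_6$, and the nondominant terms vanish.

Exactly one $\varepsilon$ satisfies $\lambda-\varepsilon\equiv(3,2,1)\bmod2$. Let $s(\lambda)$ be the dimension of the corresponding term. We have $s(\lambda)=0$ if $\lambda_3=0$ or $\lambda_1=\lambda_3$. Far from the walls, $s(\lambda)/\dim V_\lambda$ tends to $1/8$.

\subsection{Determination of the eigenvalues.}
Put $z_N=\sum_{j\le4}2^j(m_j^0)^{[N]}$.

\begin{prop}\label{cal} Let $h\in\{4,5\}$ and $\eta,\eta'\in\F_2$. Assume that, for all $N$, the operator $\Xi=2^{-h}(\mu-z_N)$ preserves $\Lambda'^{\otimes N}$ and reduces to $\eta\Theta_3+\eta'\Theta_5$. Then $\eta=\eta'$, and $\delta_\Pi(p)\in2^h\m$ for every eigenform $\Pi$.
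\end{prop}
\begin{proof}
All congruences in this proof are modulo $2^h\m$.

\textbf{First step: the spectrum of $\mu$.} By Weyl's theorem, $m_j^0$ is a combination of products of scalar products. On traceless tensors only the terms which permute factors survive, so $z_N$ acts there as a central element of degree $\le4$ of the enveloping algebra of $\mathfrak{gl}_7$. On traceless tensors of symmetry type $(\lambda_1,\dots,\lambda_4)$ it is therefore a scalar $\zeta(n_1,\dots,n_4)$, where $\zeta$ is a symmetric polynomial and $n_4=\lambda_4-1$.

Put $z(n)=\zeta(n_1,n_2,n_3,-1)$. By Lemma \ref{st}, among the eigenvalues of $\mu$ on $V_\lambda$,
\begin{equation}\label{spec}
s(\lambda)\text{ are }\equiv z(n)+2^h(\eta+\eta'),\quad\text{and the others are }\equiv z(n).
\end{equation}

\textbf{Second step: the shape of $z$.} If $\lambda_3\ge1$, traceless tensors of type $(\lambda_1,\lambda_2,\lambda_3,1)$ also realize $V_\lambda$. So \eqref{spec} holds with $\zeta(n,0)$ in place of $z(n)$. Far from the walls this forces $\zeta(n,0)\equiv\zeta(n,-1)$, and by density the same holds for all $n\in\Z_2^3$. Taking $n_3=-1$ and using the symmetry of $\zeta$, we get
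\begin{equation}\label{refl}z(n_1,n_2,0)\equiv z(n_1,n_2,-1).\end{equation}

With $M_0=1$, write $M_1^aM_2^bM_3^c=\prod(M_i/M_{i-1})^{\lambda_i}$. The $m_j^0$ are integral on $\Lambda$. Hence \eqref{hc} shows that $z$ is a $\Z_2$-combination of the functions $\prod_i2^{j_i}\binom{n_i}{j_i}$ with $\sum j_i\le4$.

Apply the operation $F(n)\mapsto F(n)+n(F(-1)-F(0))$ in each variable. By \eqref{refl} it does not change $z$ modulo $2^h\m$. It kills $\binom n1$ and turns $\binom n2$ into $C(n)=n(n+1)/2$. Since $e_p(0)=e_p(-1)$, we obtain
$$d(n):=z(n)-\sum_ie_p(n_i)\equiv d_0+\sum_i\psi(n_i)+d_1\sum_{i<j}C(n_i)C(n_j),$$
where $\psi:\Z_2\to\Z_2$ is continuous and $\psi(0)=\psi(-1)=0$.

\textbf{Third step: $d\equiv0$.} For $m\ge7$, choose a cuspidal eigenform $f$ of weight $2m+2$ for $\mathrm{SL}_2(\Z)$ and put $\theta(m)=\delta_f(p)$. The parameters of \ref{CR}(a) built from such forms all have $s(\lambda)=0$. Let $l$ be even and $l'$ odd, with $l>l'\ge7$. Then \eqref{lifts} and \eqref{spec} give
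\begin{gather}
d(l,l',0)\equiv\theta(l)+\theta(l'),\qquad d(l,1,0)\equiv\theta(l),\qquad d(2,1,0)\equiv0,\label{c1}\\
d(2m+1,2m,0)\in2\theta(m)\O+2^h\m,\label{c2}\\
d(m+1,m,m-1)\equiv(p^{-1}+1+p)\theta(m).\label{c3}
\end{gather}
By \eqref{c1}, $d_1C(l)C(l')$ is congruent to a function of $l$ plus a function of $l'$. Let $l$ tend $2$-adically to $0$ and $2$, and $l'$ to $-1$ and $1$. This gives $d_1\equiv0$. Then \eqref{c1} reads
$$d_0\equiv-\psi(1)-\psi(2),\qquad\theta(l)\equiv\psi(l)-\psi(2),\qquad\theta(l')\equiv\psi(l')-\psi(1).$$
Letting $m\to0$ in \eqref{c2} gives $\psi(2)\in2\psi(2)\O+2^h\m$, so $\psi(2)\equiv0$. Letting $m\to1$ there gives $\psi(3)\equiv\psi(1)$. Letting $m\to2$ in \eqref{c3} gives $\psi(3)\equiv0$. Hence $d_0\equiv0$ and $\theta\equiv\psi$.

Now \eqref{c3} says that $\psi(m+1)+\psi(m-1)\equiv(p+p^{-1})\psi(m)$, for all $m$ by density. So $\psi\equiv0$.

\textbf{Fourth step: $\eta=\eta'$.} We now know that $\delta_\Pi(p)\equiv0$ whenever $s(\lambda)=0$. The parameters $\Delta_{23,9}\oplus[2]$ and $\Delta_{15}[3]$ then show that the defect of $\Delta_{23,9}\oplus\Delta_{15}$ is $\equiv0$.

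Suppose $\eta\ne\eta'$ and take $\lambda=(9,6,4)$. By Hensel's lemma, $\mathcal V$ has a $\Gamma$-stable and $\Xi$-stable summand $\mathcal V_1$ reducing to the generalized eigenspace of $\Xi$ for the eigenvalue $1$. This eigenspace has character $\chi_{(9,6,3)}$, so it is the second Steinberg module of $\Sp_6(k)$.

Its restriction to $\Gamma$ is the tensor square of the Steinberg module, which is projective and has a nonzero invariant. Hence the sum of the elements of $\Gamma$ is nonzero on it, and $\mathcal V_1^\Gamma\ne0$. This yields an eigenform of weight $\lambda$ with defect $\equiv2^h$, contradicting \ref{CR}(c).

So $\eta=\eta'$, and \eqref{spec} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{mom}, Proposition \ref{cal} applies with $(h,\eta,\eta')=(4,\gamma/2,0)$. Hence $4\mid\gamma$, and then $4$ divides $\alpha$ and all the $\beta_i$. By Lemma \ref{five}, it now applies with $(h,\eta,\eta')=(5,\gamma/4,\nu)$. Thus $\delta_\Pi(p)\in32\m$ for every $\Pi$ and every embedding of its eigenvalues in $\overline\Q_2$.

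This settles $r=3$, and the parameter $f[3]$ settles $r=1$. For $r=2$, use $\pi\oplus[2]$ if $w_1-w_2=2$. Otherwise use $\pi\oplus f$ with $f$ of weights $\pm(w_1-2)/2$, which exists by \ref{CR}(d).
\end{proof}

\section{The operator $\T_p$ modulo $9$.}\label{three}

\subsection{The orbits of $\Gamma$ modulo $3$.}
Let $\bar L=L/3L$ and $Y=\SO(\bar L)/\Gamma$, a set with $6318$ elements. A neighbour $gL$ of index prime to $3$ defines a point $y=g\Gamma$ of $Y$. For any $y=g\Gamma\in Y$, let $R_y$ be the set of roots of $L$ which are congruent modulo $3$ to $gr$ for some root $r$.

Consider a subsystem $3\A_2$, with components $\A_2^{(i)}$. It spans a sublattice of index $3$ in some $\mathrm E_6$. Choose a vector $\ell_i$ of norm $6$ in the lattice of $\A_2^{(i)}$, and a vector $\ell_0\in2L^\sharp$ of norm $6$ orthogonal to this $\mathrm E_6$. The orthogonal of $3\A_2$ in $\bar L$ is an isotropic plane $P$, whose four lines are spanned by $\ell_0,\dots,\ell_3$. Put $X_0=\ell_1\wedge\ell_2\in\mathfrak{so}(\bar L)$ and $u=1+X_0\in\SO(\bar L)$.

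\begin{lem}\label{orb} The orbits of $\Gamma$ on $Y$ are the following.
\begin{center}\begin{tabular}{|l|c|c|c|}\hline
Points & $R_y$ & Size & Spinor norm\\\hline
$L$ & $\mathbf E_7$ & $1$ & $+$\\
$2$-neighbours & $\mathbf D_6+\A_1$ & $63$ & $-$\\
$(\Z/2)^2$-neighbours & $\mathbf D_4+3\A_1$ & $630$ & $+$\\
$(\Z/2)^3$-neighbours & $7\A_1$ & $1080$ & $-$\\
$g=-1$ on an $\A_6$, $+1$ on its orthogonal & $\A_6$ & $288$ & $+$\\
$g=-1$ on an $\A_4$, $+1$ on its orthogonal & $\A_4+\A_2$ & $2016$ & $-$\\
$g=u^{\pm1}$ & $3\A_2$ & $2240$ & $+$\\\hline
\end{tabular}\end{center}
\end{lem}
\begin{proof}
The group $\Gamma$ is transitive on the $(\Z/2)^i$-neighbours \cite[Introduction]{Meg1}. It is also transitive on the $288$, $2016$ and $1120$ subsystems of types $\A_6$, $\A_4$ and $3\A_2$, and exchanging two components of $3\A_2$ inverts $u$. The sizes add up to $6318$. So it suffices to check the column $R_y$, and to check that distinct neighbours give distinct points.

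Let $N,N'$ be lattices isometric to $L$ with $2N\subset N'$. Norms in $N+N'$ are integers, and a difference of two roots has norm at most $8$. So a root of $N$ and a root of $N'$ which are congruent modulo $3$ are equal. This gives $R_y$ for the $(\Z/2)^i$-neighbours, and $R_y$ determines $N\cap L$. It also separates two such neighbours having the same intersection with $L$.

In the remaining rows, suppose that $gr\equiv r'$ with $r$, and hence $r'$, outside the stated subsystem.

For $\A_6$, the products of $r+r'$ with the roots of $\A_6$ lie in $[-2,2]$ and vanish modulo $3$, so they vanish. The orthogonal of $\A_6$ is generated by a vector $x\in2L^\sharp$ of norm $14$, so $r'=-r$. Then $r\cdot x$ is divisible by $6$, hence zero, a contradiction.

For $\A_4$, project onto its span and onto its orthogonal. In both projections of $L$ the norms are $0$, $\frac45$ or $\frac65$ modulo $2$. Each component of $r'-gr$ is divisible by $3$ and has norm at most $\frac{24}5<9\cdot\frac45$. So $r'=gr$, and twice the projection of $r$ lies in $\mathrm A_4$. The projection itself then lies in $\mathrm A_4$, so it is $0$ or $r$, a contradiction.

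For $3\A_2$, note that a root whose product with $\ell_i$ is $\pm3$ lies in $\A_2^{(i)}$, with $i\neq0$. So $u$ fixes no root outside $3\A_2$. Hence $r'-r$ is congruent to some $\pm\ell_i$ and has norm $6$. It differs from $\pm\ell_i$ by $0$, or by three times a root whose product with $\ell_i$ is $\pm3$. Since $r\cdot(r'-r)=-3$, both cases force $r\in\A_2^{(i)}$, a contradiction.
\end{proof}

Let $H_s$ be the element of the Hecke algebra $\mathcal H=\Z[\Gamma\backslash Y]$ given by the orbit of size $s$. The sizes are distinct, so all orbits are self-paired and $\mathcal H$ is commutative.

\begin{lem}\label{alg} In $\mathcal H$ we have
\begin{align*}
H_{63}^2&=63+3H_{630}+7H_{288},&H_{63}H_{288}&=32H_{63}+8H_{2016},\\
H_{63}H_{630}&=30H_{63}+7H_{1080}+15H_{2016},&H_{63}H_{1080}&=12H_{630}+27H_{2240},\\
H_{63}H_{2016}&=48H_{630}+56H_{288}+36H_{2240}.
\end{align*}
The elements $H_{63}$ and $H_{630}$ are nilpotent modulo $3$.
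\end{lem}
\begin{proof}
The operator $H_{63}$ defines a bipartite $63$-regular graph on $Y$. If a point of the orbit of size $s$ has $j$ neighbours in the orbit of size $s'$, then $js/s'$ is the number of neighbours in the other direction. So it is an integer at most $63$. This forces the following distributions:
\begin{itemize}
\item from the orbit $63$, there are $1,30,32$ neighbours in the orbits $1,630,288$;
\item from the orbit $288$, there are $7,56$ neighbours in the orbits $63,2016$;
\item from the orbit $1080$, there are $7,56$ neighbours in the orbits $630,2240$.
\end{itemize}
The other numbers follow, and give the relations. Modulo $3$ they imply $H_{288}=H_{63}^2$ and $H_{63}^4=0$.

Let $J^\pm$ be the sum of the $H_s$ of spinor norm $\pm$. A character of $\mathcal H$, other than the degree and its twist by the spinor norm, kills $J^+$ and $J^-$. If it kills $H_{63}$, the first and fourth relations give $H_{630}\mapsto63$. Otherwise it kills $H_{630}-H_{288}+9$, because $H_{63}(H_{630}-H_{288}+9)=7J^-$. So every eigenvalue of $H_{630}$ has positive $3$-adic valuation.
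\end{proof}

\subsection{Passage to arbitrary weight.}
Let $\mathcal V\subset V_\lambda\otimes\overline\Q_3$ be the lattice cut out by a tensor power of $L$, and let $v\in\mathcal V^\Gamma$. Let $T$ be a $\Z_3$-combination of Hecke operators prime to $3$. Then $Tv$ is a sum of terms $gv$, which we group according to the point $y=g\Gamma$ of $Y$.

Fix a lift $g_0$ of $y$. Each term above $y$ has a unique representative $g=(1+3X)g_0$, and $X$ reduces to an element of $\mathfrak{so}(\bar L)$. If the total multiplicity above $y$ is $n$, these terms contribute
\begin{equation}\label{first}
n\,g_0v+3\big(\textstyle\sum X\big)g_0v\mod9\mathcal V.
\end{equation}
The stabilizer of $y$ acts on the $X$ by affine maps whose linear part is the adjoint action. So $\sum X$ is invariant under it when $3\mid n$.

An element of $\mathfrak{so}(\bar L)$ commuting with the reflections of $R_y$ kills $R_y$. In the first six rows of Lemma \ref{orb}, $R_y$ spans a subspace of codimension at most $1$, so such an element is zero. Hence \emph{above these six orbits, the contribution \eqref{first} vanishes whenever $n=0$}. For the last orbit, the elements killing $R_y$ form the line $\F_3X_0$, and another argument is needed.

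\begin{lem}\label{last} For $p\ge5$, the terms of $\T_pv$ above the orbit of size $2240$ add up to $0$ modulo $9$.
\end{lem}
\begin{proof}
Work above $u\Gamma$, with representatives $g\equiv u$. Let $W_0$ be the Weyl group of $3\A_2$, and let $A=\langle a_1,a_2,a_3\rangle\simeq(\Z/3)^3$ be its Sylow $3$-subgroup. Let $W_1=W_0\rtimes\Z/3$, where $\Z/3$ permutes the components cyclically. The group $W_1$ centralizes $u$ and acts on the representatives by conjugation. Recall that $p$-neighbours correspond to isotropic lines of $L/pL$.

An isotropic line stable under $A$ lies in the plane of one $\A_2^{(i)}$. Its neighbour contains the orthogonal $\A_5$, so it is not above $u\Gamma$. Hence every $W_0$-orbit above $u\Gamma$ has size divisible by $3$. By \eqref{first}, it contributes three times a combination of $uv$ and $X_0uv$, and these two vectors are $W_1$-invariant modulo $3$. So the $W_0$-orbits which are not $W_1$-stable cancel in threes.

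Consider a $W_1$-stable orbit and a point $g$ in it. The stabilizer $B$ of $g$ in $A$ is normalized by a $3$-element permuting the components, and we may assume that this element permutes the $a_i$. If $|B|\ge9$, every $B$-stable line is $A$-stable, which we excluded. So $B\subset\langle a\rangle$, where $a=a_1a_2a_3$. The $A$-orbit of $g$ thus has size divisible by $9$, and it remains to show that $\sum X=0$ on it.

Let $I$ be the augmentation ideal of $\F_3[A]$. The group $A$ acts trivially on the graded pieces of $0\subset P\subset P^\perp\subset\bar L$. So $I^5$ kills $\mathfrak{so}(\bar L)$, and $I^6$ kills the extension of $\F_3$ by $\mathfrak{so}(\bar L)$ which linearizes the affine action. If $B=1$ we are done, since the sum of the elements of $A$ is $\prod(a_i-1)^2\in I^6$.

If $B=\langle a\rangle$, take for $g_0$ the Cayley transform of $\pm\ell_3\wedge\ell_0$ which lifts $u$. It fixes $\A_2^{(1)}$ and $\A_2^{(2)}$ pointwise. Then $\sum X=(a_1-1)^2(a_2-1)^2X$. By the same filtration, this vanishes if $X\ell_1\cdot\ell_2\equiv0\bmod3$. We may take $\ell_i=(1-a)r_i$ with $r_i\in\A_2^{(i)}$. As $g$ commutes with $a$ and $gr_1\equiv r_1\bmod3$, we get
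$$3X\ell_1\cdot\ell_2=g\ell_1\cdot\ell_2=3\,gr_1\cdot r_2\equiv0\bmod9.\qedhere$$
\end{proof}

\begin{main}\label{C} There are integers $\beta(p)$ with the following property. Let $\Pi$ be an eigenform for $\SO_7$, of any weight, such that $t_\Pi(2)$ and $t_\Pi(4)$ are rational. Then $\delta_\Pi(2)\equiv\delta_\Pi(4)\equiv0\bmod3$, and modulo $9$ we have
$$\delta_\Pi(p)\equiv\begin{cases}\frac{p+1}3\,\delta_\Pi(2)&\text{if }p\equiv2\bmod3,\\[2pt]\beta(p)\,\delta_\Pi(4)&\text{if }p\equiv1\bmod3.\end{cases}$$
\end{main}
\begin{proof}
The operators $\T_2$ and $\T_{2,2}$ have images $H_{63}$ and $H_{630}$, and act on $\mathcal V^\Gamma/3$ through $\mathcal H$. By Lemma \ref{alg}, their eigenvalues $t$ and $t'$ lie in $3\Z_3$.

The first three relations of that lemma express $H_{288}$, $H_{2016}$ and $H_{1080}$ as polynomials over $\Z_3$ in $H_{63}$ and $H_{630}$. The same polynomials in $\T_2$ and $\T_{2,2}$ have no term above the orbit of size $2240$. Their eigenvalues are congruent to $0$, $-4t$ and $0$ modulo $9$.

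The isometries defining $\T_p$ have spinor norm $p$. Subtract from $\T_p$ the combination of $1$, $\T_2$, $\T_{2,2}$ and these three polynomials which has the same multiplicities on the first six orbits. By \eqref{first} and Lemma \ref{last}, the difference is $0$ modulo $9$ on $\mathcal V^\Gamma$. So there are constants independent of $\Pi$ such that, modulo $9$,
$$t_\Pi(p)\equiv c_p\,t\ \text{ if }p\equiv2\bmod3,\qquad t_\Pi(p)\equiv c'_p+c''_p\,t'\ \text{ if }p\equiv1\bmod3.$$

Let $p\equiv2\bmod3$. Ramanujan's congruence $D_{11}(p)\equiv p^2+p^9\bmod9$ gives $t_\Pi(p)\equiv p+1$ for $\Delta_{11}[3]$. Hence $c_p\equiv\frac{p+1}3\bmod3$. Also $e_2(n)\equiv0\bmod3$ and $e_p(n)\equiv\frac{p+1}3e_2(n)\bmod9$, which gives the first formula.

For $q\equiv1\bmod3$ we have $\sum_ie_q(n_i)\equiv6\bmod9$. The parameter $[6]$, for which $t'=630$, gives $c'_p\equiv6$. Finally $t'=\frac14(t^2-t_\Pi(4))-21\equiv-\frac14\delta_\Pi(4)\bmod9$, which gives the rest.
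\end{proof}

\section{Applications.}

\subsection{Congruences of Harder type.}\label{appl}
We take the following values as known and do not reprove them. For $r=2$ they belong to the computations of Faber and van der Geer \cite{FvdG} (see also \cite{CL}), and for $r=3$ to the tables of \cite{Meg1}.
\begin{center}\small\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
&$D_{15}$&$D_{17}$&$D_{21}$&$D_{21,13}$&$D_{23,7}$&$D_{23,9}$&$D_{23,17,9}$&$D_{23,19,11}$\\\hline
$q=2$&$216$&$-528$&$-288$&$-240$&$1680$&$-3120$&$1584$&$-96$\\
$q=3$, mod $9$&$0$&$0$&$0$&$0$&$0$&$0$&$0$&\\
$q=4$, mod $9$&&$8$&$2$&$4$&&$7$&$6$&\\\hline
\end{tabular}\end{center}

\begin{proof}[Proof of Theorem \ref{A}]
The difference of the two sides of each congruence is a combination of defects.
\begin{center}\begin{tabular}{|c|l|l|}\hline
&Difference&Value at $p=2$\\\hline
$(vi)$&$p^8(\delta_{21,13}-\delta_{21})$&$-131040=-2^5\cdot3^2\cdot5\cdot7\cdot13$\\
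$(vii)$&$p^9(\delta_{23,7}-(p^{-4}+p^4)\delta_{15})$&$-53832=-2^3\cdot3\cdot2243$\\
$(xi)$&$p^9(\delta_{23,17,9}-\delta_{23,9}-\delta_{17})$&$8928=2^5\cdot3^2\cdot31$\\
$(xiii)$&$p^9(\delta_{23,19,11}-(p^{-1}+p)\delta_{21})$&$-129792=-2^8\cdot3\cdot13^2$\\\hline
\end{tabular}\end{center}
The last column proves the case $p=2$ and the upper bounds on the moduli. For odd $p$, all four differences are divisible by $64$, by Theorem \ref{B}. In view of the congruences of \cite{Meg2}, it remains to prove $(vi)$ and $(xi)$ modulo $9$, and $(vii)$ modulo $3$. For $p=3$ this is read from the first table.

Let $p\ge5$. We apply Theorem \ref{C} to the parameters
\begin{gather*}
\Delta_{17}\oplus[4],\quad\Delta_{21}\oplus[4],\quad\Delta_{17}\oplus\Delta_{15}\oplus[2],\quad\Delta_{21,13}\oplus\Delta_{17},\\
\Delta_{23,7}\oplus\Delta_{15},\quad\Delta_{23,9}\oplus\Delta_{17},\quad\Delta_{23,17,9}.
\end{gather*}
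By linearity, its conclusions hold for the defect of each cuspidal summand. In particular $\delta_{23,7}(p)\equiv\delta_{15}(p)\equiv0\bmod3$, which gives $(vii)$.

By the first table, $\delta_{21,13}-\delta_{21}$ and $\delta_{23,17,9}-\delta_{23,9}-\delta_{17}$ vanish modulo $9$ at $q=2$ and $q=4$. So they vanish modulo $9$ at $p$, which gives $(vi)$ and $(xi)$.
\end{proof}

The other nine congruences of \cite{Meg2} are also linear relations between defects. By Theorem \ref{B}, all thirteen therefore hold modulo $64$ for odd $p$. For instance, Harder's congruence holds modulo $39360=4\cdot9840$ for every $p\neq2$.

\subsection{A check on our results.}
The equality $\eta=\eta'$ of Proposition \ref{cal} was obtained indirectly, and it can be tested by hand for $p=3$. The set $S$ then consists of the $28$ involutions equal to $-1$ on an $\mathrm E_6$ and the $336$ involutions equal to $-1$ on an $\mathrm A_2$. They contribute $-4/27$ and $-40/27$ to $\gamma$. So $\gamma/4$ is odd, in agreement with $\nu=1$.

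\end{document}
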